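\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}

\begin{document}

\title{Stepping up needs four colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
With four or more colors, the Ramsey number of the complete $r$-graph on $m$ vertices is a tower of $r-1$ exponentials. Erd\H{o}s, Hajnal and Rado conjectured the same for two colors, but the known lower bounds for two and three colors are one exponential smaller. These bounds are attained by colorings in which the color of an $r$-set is computed from short labels on its $(r-1)$-subsets. We prove that no coloring of this kind can confirm the conjecture. With $m$-bit labels, the Ramsey number is a tower of $r-2$ exponentials ending in $m^{\Theta(1)}$ for two colors, in $m^{\Theta(\log m)}$ for three colors, and in $2^{\Theta(m)}$ for four or more colors. The conjecture for arbitrary colorings remains open.
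\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We write $[n]=\{1,\ldots,n\}$, and $X^{(r)}$ for the family of $r$-element subsets of $X$. Ground sets are linearly ordered, and $X<Y$ means that every element of $X$ precedes every element of $Y$. Logarithms are binary. Towers are given by $t_0(x)=x$ and $t_{i+1}(x)=2^{t_i(x)}$.

\begin{definition}\label{def:width}
A coloring $\chi:[n]^{(r)}\to[\ell]$ has \emph{width at most $p$} if there are maps $f:[n]^{(r-1)}\to[p]$ and $g:[p]^r\to[\ell]$ such that
\[
\chi(X)=g\bigl(f(X\setminus\{x_1\}),\ldots,f(X\setminus\{x_r\})\bigr)
\]
for every $X=\{x_1<\cdots<x_r\}$. We call $f$ the \emph{labeling}.
\end{definition}

For $r=3$ these are the \emph{pair constructions} of Conlon, Fox, Gunby, He, Mubayi, Suk and Verstra\"ete~\cite{CFGHMSV}. The main example is the stepping-up construction of Erd\H{o}s and Hajnal (see~\cite{EHR,GRS}). Its vertices are binary strings, and the label of a pair is the last position in which the two strings differ. Thus its width is at most $\log n$.

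\begin{definition}
Let $R_r(m;\ell)$ be the least $n$ such that every $\ell$-coloring of $[n]^{(r)}$ has a monochromatic set of size $m$. Let $R_r(m;\ell\mid p)$ be the least $n$ such that this holds for every $\ell$-coloring of width at most $p$.
\end{definition}

Our starting point is the work of Pudl\'ak, R\"odl and Sales~\cite{PRS} on Ramsey numbers of daisies. They place the Ramsey number of superdaisies between $R_r(m;\ell)$ and $R_r(m+r-1;\ell^r)$. This determines the height of the tower for $\ell\geq4$, but leaves a gap of one exponential for $\ell=2$ and $\ell=3$. The same gap appears in the two-color bound of Sales~\cite{S} for daisies with a fixed kernel size. It is inherited from a central open problem on cliques: Erd\H{o}s, Hajnal and Rado~\cite{EHR} conjectured that
\begin{equation}\label{eq:EHR}
R_3(m;2)\geq 2^{2^{cm}}
\end{equation}
for some $c>0$. The stepping-up construction proves this with four colors, and it is natural to look for a better labeling or a better rule $g$ that needs fewer.

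We show that there is none, unless the number of labels is very large. Among colorings of small width, two, three and four colors lead to three different rates of growth, and each is attained by a known construction. We do not decide \eqref{eq:EHR} for arbitrary colorings.

Section~\ref{sec:results} contains the statements and a comparison with earlier work. In Section~\ref{sec:frames} we introduce frames, our main tool, and in Section~\ref{sec:triples} we use them to treat colorings of triples. Sections~\ref{sec:upper} and~\ref{sec:lower} give the upper and lower bounds in all uniformities. Some open problems are collected in Section~\ref{sec:remarks}.

\section{Definitions and results}\label{sec:results}

\subsection{Colorings of bounded width}

For fixed $r\geq3$ and $\ell$, Erd\H{o}s and Rado~\cite{ER} proved that
\begin{equation}\label{eq:ER}
R_r(m;\ell)\leq t_{r-1}(Cm).
\end{equation}
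The best known lower bounds have the form
\begin{equation}\label{eq:known}
R_r(m;2)\geq t_{r-2}(cm^2),\qquad
R_r(m;3)\geq t_{r-2}(m^{c\log m}),\qquad
R_r(m;4)\geq t_{r-1}(cm).
\end{equation}
The first and third are classical~\cite{EHR,GRS}, and the second is due to Conlon, Fox and Sudakov~\cite{CFS10}. Our main result removes one exponential from \eqref{eq:ER} when there are at most three colors and the width is small.

\begin{theorem}\label{thm:main}
For every $r\geq3$ there is $C=C(r)$ such that, for all $m\geq r$ and $p\geq2$,
\begin{enumerate}
\item[(i)] $R_r(m;2\mid p)\leq t_{r-2}(Cm^5\log p)$,
\item[(ii)] $R_r(m;3\mid p)\leq t_{r-2}(m^{C\log m}\log p)$.
\end{enumerate}
\end{theorem}

Together with the known constructions, this gives the rate of growth for every number of colors.

\begin{theorem}\label{thm:trichotomy}
For fixed $r\geq3$ and $\ell\geq2$, as $m\to\infty$,
\[
R_r(m;\ell\mid 2^m)=
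\begin{cases}
t_{r-2}\bigl(m^{\Theta(1)}\bigr)&\text{if }\ell=2,\\
t_{r-2}\bigl(m^{\Theta(\log m)}\bigr)&\text{if }\ell=3,\\
t_{r-2}\bigl(2^{\Theta(m)}\bigr)&\text{if }\ell\geq4.
\end{cases}
\]
\end{theorem}

For triples the bounds remain useful for far larger widths.

\begin{corollary}\label{cor:triples}
For $m\geq3$ and $p\geq2$ we have $R_3(m;2\mid p)\leq p^{8m^5}$. In particular, a coloring of $[n]^{(3)}$ witnessing \eqref{eq:EHR} must have width at least $n^{c'/(\log\log n)^5}$, where $c'>0$ depends only on $c$.
\end{corollary}

For comparison, every coloring of $[n]^{(3)}$ has width at most $n^2$.

One exponential was previously removed from \eqref{eq:ER} for semi-algebraic colorings~\cite{CFPSS} and for colorings of bounded VC-dimension~\cite{FPS}. In those classes the Erd\H{o}s--Rado argument itself becomes cheaper. By the last case of Theorem~\ref{thm:trichotomy}, that cannot happen here, so the proof has to use the number of colors. That this number can matter was shown by Conlon, Fox and R\"odl~\cite{CFR} for hedgehogs, which are sparse $3$-graphs with polynomial Ramsey numbers for two colors and exponential ones for four. Dubroff, Gir\~ao, Hurley and Yap~\cite{DGHY} found larger gaps for generalized hedgehogs. Theorem~\ref{thm:trichotomy} gives such a gap for cliques, within a restricted class of colorings.

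\subsection{Tame colorings of triples}

Our argument for triples needs less than bounded width.

\begin{definition}\label{def:tame}
A coloring $\chi:[n]^{(3)}\to[\ell]$ is \emph{$p$-tame} if there are a labeling $f:[n]^{(2)}\to[p]$ and colorings $\chi_c^+,\chi_c^-:[n]^{(2)}\to[\ell]$, for $c\in[p]$, such that for all $x<y<z$,
\begin{align*}
f(xz)=f(yz)=c\quad&\Longrightarrow\quad\chi(xyz)=\chi_c^+(xy),\\
f(xy)=f(xz)=c\quad&\Longrightarrow\quad\chi(xyz)=\chi_c^-(yz).
\end{align*}
\end{definition}

A coloring of width at most $p$ is $p$-tame, with
\begin{equation}\label{eq:widthtame}
\chi_c^+(e)=g(c,c,f(e)),\qquad \chi_c^-(e)=g(f(e),c,c).
\end{equation}
In general the maps $\chi_c^\pm$ are arbitrary, and triples with three distinct labels are unrestricted. For example, a rule on $\{0,1\}^p$ is $p$-tame even if it reads the two closest strings of a triple in full, together with the level at which the third string branches off from them.

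\begin{theorem}\label{thm:tame}
Let $a,b,m\geq3$ and $\ell,p\geq2$, and let $\chi$ be a $p$-tame $\ell$-coloring of $[n]^{(3)}$.
\begin{enumerate}
\item[(i)] If $\ell=2$ and $\log n\geq4(a+b)(ab)^2(\log p+2ab)$, then there is an $a$-set of color $1$ or a $b$-set of color $2$. If $\chi$ has width at most $p$, the term $2ab$ may be omitted.
\item[(ii)] If $\ell=3$ and $\log n\geq m^{C\log m}\log p$, then there is a monochromatic $m$-set.
\item[(iii)] If $\log n\geq m^{C_\ell}\log p$, then there is an $m$-set whose triples use at most two colors.
\end{enumerate}
Here $C$ is an absolute constant and $C_\ell$ depends only on $\ell$.
\end{theorem}

Corollary~\ref{cor:triples} is the case $a=b=m$ of (i).

\begin{remark}
For fixed $a$, the general upper bound of~\cite{CFS10} in the situation of (i) is $\log n=O(b^{a-2}\log b)$. In (i) the exponent of $b$ does not depend on $a$. Part (iii) concerns a question from~\cite{CFR}: is there a coloring of the triples of $2^{2^{cm}}$ points, with a bounded number of colors, in which every $m$-set receives at least three colors? For tame colorings with $\log p$ polynomial in $m$, the answer is no.
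\end{remark}

\section{Frames}\label{sec:frames}

The Erd\H{o}s--Rado argument builds a monochromatic set one vertex at a time. We will instead join two monochromatic sets of the same color, so that the size can double in one step. The joins are made along a deep binary tree. We cannot afford to embed the whole tree, so each right subtree is chosen only after the few vertices needed from the left subtree are known.

In this section and the next we fix a $p$-tame $\ell$-coloring $\chi$, maps $f$ and $\chi_c^\pm$ as in Definition~\ref{def:tame}, and an integer $s\geq2$. A graph is identified with its set of edges.

\begin{definition}\label{def:frame}
A \emph{frame of depth $0$} is a single vertex, and it has no nodes. A \emph{frame $\cF$ of depth $d\geq1$} consists of a graph $G\subseteq[n]^{(2)}$, a frame $\cL$ of depth $d-1$, and a frame $\cR_A$ of depth $d-1$ for each nonempty $A\subseteq V(\cL)$ with $|A|\leq s$, such that
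\begin{enumerate}
\item[(F1)] $f$ takes a constant value $c$ on $G$,
\item[(F2)] $A<V(\cR_A)$, and every pair between $A$ and $V(\cR_A)$ belongs to $G$,
\item[(F3)] $\chi_c^+$ and $\chi_c^-$ are constant on each node of $\cL$ and on each node of every $\cR_A$.
\end{enumerate}
We call $G$ the \emph{root} of $\cF$, and $\cL$ and the $\cR_A$ its \emph{children}. The vertex set $V(\cF)$ is the union of the vertex sets of the children. The \emph{nodes} of $\cF$ are $G$ and the nodes of the children.
\end{definition}

By (F2), every node is a nonempty graph, and a frame of depth $d$ has at least $d+1$ vertices.

For $S\subseteq[p]$, define the \emph{$S$-type} of a pair $e$ to be the tuple
\[
\bigl(f(e),\,(\chi_c^+(e),\chi_c^-(e))_{c\in S}\bigr).
\]
If $|S|\leq d$, there are at most $p\ell^{2d}$ different $S$-types. If $\chi$ has width at most $p$ and we use \eqref{eq:widthtame}, there are at most $p$. We now find deep frames by dependent random choice (see~\cite{FS}).

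\begin{lemma}\label{lem:exist}
Let $d\geq1$ and $q\geq2$. Suppose that there are at most $q$ different $S$-types whenever $|S|\leq d$. If $n\geq q^{4sd^2}$, then there is a frame of depth $d$.
\end{lemma}

\begin{proof}
Put $h=2sd$ and $Q=n^{1/(2d)}$. Then $Q\geq q^h\geq16$ and $Q^h=n^s$. We prove the following by induction on $i\leq d$: if $U\subseteq[n]$ has size at least $Q^{2i}$ and $|S|\leq d-i$, then there is a frame of depth $i$ with vertices in $U$ such that the $S$-type is constant on each of its nodes. The lemma is the case $i=d$, $U=[n]$, $S=\emptyset$.

For $i=0$ take any vertex of $U$. Let $i\geq1$, and split $U$ into sets $U_0<U_1$ of size at least $|U|/3$. Let $G$ consist of the pairs between $U_0$ and $U_1$ with the most frequent $S$-type. This bipartite graph has density at least $1/q$, and $f$ takes a constant value $c$ on it.

For $A\subseteq U_0$, let $N(A)\subseteq U_1$ be its common neighborhood in $G$. Call $A$ \emph{bad} if $1\leq|A|\leq s$ and $|N(A)|<|U_1|/Q$. Choose $h$ vertices of $U_1$ uniformly and independently, and let $L_0\subseteq U_0$ be their common neighborhood. By convexity,
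\[
\mathbb{E}|L_0|\geq|U_0|q^{-h}\geq\frac{|U|}{3Q}.
\]
There are at most $n^s$ bad sets, and each lies in $L_0$ with probability at most $Q^{-h}=n^{-s}$. Delete one vertex from every bad subset of $L_0$. For some choice of the $h$ vertices, this leaves a set $L$ with no bad subset and
\[
|L|\geq\frac{|U|}{3Q}-1\geq\frac{|U|}{Q^2}\geq Q^{2(i-1)}.
\]
Every nonempty $A\subseteq L$ with $|A|\leq s$ satisfies $|N(A)|\geq|U|/(3Q)\geq Q^{2(i-1)}$.

Apply the induction hypothesis, with $S\cup\{c\}$ in place of $S$, to obtain a frame $\cL$ in $L$. For every nonempty $A\subseteq V(\cL)$ with $|A|\leq s$, obtain a frame $\cR_A$ in $N(A)$ in the same way. Together with the root $G$ these satisfy (F1)--(F3), and the $S$-type is constant on every node.
\end{proof}

A \emph{subframe} of $\cF$ is a frame whose vertices are vertices of $\cF$ and whose nodes are nodes of $\cF$. This relation is transitive, and children are subframes. In particular, a frame of depth $d$ has subframes of every smaller depth. The next lemma adapts a standard partition property of binary trees (see, e.g., Hodges~\cite{H}).

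\begin{lemma}\label{lem:partition}
Color the nodes of a frame $\cF$ of depth $d$ with $\ell$ colors. Then $\cF$ has subframes $\cF_1,\ldots,\cF_\ell$ whose depths sum to $d$ and such that all nodes of $\cF_i$ have color $i$.
\end{lemma}

\begin{proof}
Let $\rho_i(\cF)\geq0$ be the largest depth of a subframe all of whose nodes have color $i$. It suffices to prove $\sum_i\rho_i(\cF)\geq d$, which we do by induction on $d$. The case $d=0$ is clear. Let $d\geq1$, let $j$ be the color of the root, and put
\[
k=d-1-\sum_{i\neq j}\rho_i(\cF).
\]
If $k<0$ we are done. Otherwise, every child $\cC$ satisfies
\[
\rho_j(\cC)\geq d-1-\sum_{i\neq j}\rho_i(\cC)\geq k,
\]
and so has a subframe $\cC'$ of depth $k$ with all nodes of color $j$. The root of $\cF$, the frame $\cL'$, and the frames $\cR_A'$ with $A\subseteq V(\cL')$ inherit (F1)--(F3). Hence $\rho_j(\cF)\geq k+1$, as required.
\end{proof}

An \emph{$\cF$-set} is a subset of $V(\cF)$ each of whose pairs belongs to some node of $\cF$. Single vertices of $\cF$ are $\cF$-sets, and so are subsets of $\cF$-sets. If $\cF'$ is a subframe of $\cF$, then every $\cF'$-set is an $\cF$-set.

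\begin{lemma}\label{lem:join}
Let $\cF$ be a frame of depth $d\geq1$. Its child $\cL$ has subframes $\cL_1,\ldots,\cL_\ell$, and each child $\cR_A$ has subframes $\cR_{A,1},\ldots,\cR_{A,\ell}$, with the following properties.
\begin{enumerate}
\item[(a)] In each of these lists of $\ell$ subframes, the depths sum to $d-1$.
\item[(b)] Let $X\subseteq A$ be an $\cL_i$-set and let $Y$ be an $\cR_{A,j}$-set. Then $X<Y$ and $X\cup Y$ is an $\cF$-set. Triples with two vertices in $X$ and one in $Y$ have color $i$, and triples with one vertex in $X$ and two in $Y$ have color $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be the label on the root $G$. By (F3), we may color each node of $\cL$ by the value of $\chi_c^+$ on it, and each node of $\cR_A$ by the value of $\chi_c^-$ on it. Applying Lemma~\ref{lem:partition} to each child gives subframes satisfying (a).

In (b), condition (F2) shows that $X<Y$ and that all pairs between $X$ and $Y$ lie in $G$. So $X\cup Y$ is an $\cF$-set. For distinct $x,x'\in X$ and $y\in Y$ we have $f(xy)=f(x'y)=c$, and the pair $xx'$ lies in a node of $\cL_i$. Hence $\chi(xx'y)=\chi_c^+(xx')=i$. Similarly, $\chi(xyy')=\chi_c^-(yy')=j$ for $x\in X$ and distinct $y,y'\in Y$.
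\end{proof}

\section{Proof of Theorem~\ref{thm:tame}}\label{sec:triples}

A set \emph{has color $i$} if all its triples do, so sets with at most two elements have every color. Write $w(\cF)$ for the depth of $\cF$ plus one. Since $\ell\geq2$, Lemma~\ref{lem:join}(a) gives
\begin{equation}\label{eq:weights}
\sum_{i=1}^{\ell} w(\cL_i)\geq w(\cF)\qquad\text{and}\qquad\sum_{i=1}^{\ell} w(\cR_{A,i})\geq w(\cF).
\end{equation}

We start with two colors. Let $\omega_i(\cF)$ be the largest size of an $\cF$-set of color $i$.

\begin{proposition}\label{prop:two}
Let $\ell=2$ and $s=a+b$. Suppose that there is no $a$-set of color $1$ and no $b$-set of color $2$. Then every frame $\cF$ satisfies
\[
\omega_1(\cF)\,\omega_2(\cF)\geq w(\cF).
\]
\end{proposition}

\begin{proof}
We use induction on the depth. For depth $0$ both sides equal $1$. Otherwise, write $\omega_i=\omega_i(\cF)$ and take the subframes from Lemma~\ref{lem:join}, all of which have smaller depth than $\cF$.

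Let $X_i$ be a largest $\cL_i$-set of color $i$. By induction,
\[
|X_1|\,\omega_2\geq\omega_1(\cL_1)\,\omega_2(\cL_1)\geq w(\cL_1),
\]
and likewise $|X_2|\,\omega_1\geq w(\cL_2)$. The set $A=X_1\cup X_2$ is nonempty and has size at most $s$. Let $Y_i$ be a largest $\cR_{A,i}$-set of color $i$. As before, $|Y_1|\,\omega_2\geq w(\cR_{A,1})$ and $|Y_2|\,\omega_1\geq w(\cR_{A,2})$.

By Lemma~\ref{lem:join}(b), $X_i\cup Y_i$ is an $\cF$-set of color $i$, so $\omega_i\geq|X_i|+|Y_i|$. Using \eqref{eq:weights}, we obtain
\[
2\omega_1\omega_2\geq(|X_1|+|Y_1|)\,\omega_2+(|X_2|+|Y_2|)\,\omega_1\geq2w(\cF).\qedhere
\]
\end{proof}

With three colors, either some color is well represented on both sides of the root, or one side is almost entirely of one color. In the first case we double a monochromatic set. In the second we add one vertex at very little cost. This dichotomy is the step that fails for four colors.

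\begin{proposition}\label{prop:three}
Let $\ell=3$ and $s=2m$. Every frame $\cF$ with $w(\cF)\geq4(6m)^{3\lceil\log m\rceil}$ has a monochromatic $\cF$-set of size $m$.
\end{proposition}

\begin{proof}
Put $K=6m$ and $\varphi(a)=K^{\lceil\log a\rceil}(1-2/K)^{-a}$. For $a\geq2$,
\begin{equation}\label{eq:phi}
\varphi(\lceil a/2\rceil)\leq\varphi(a)/K\qquad\text{and}\qquad\varphi(a-1)\leq(1-2/K)\,\varphi(a).
\end{equation}
Also $\varphi(m)^3\leq4K^{3\lceil\log m\rceil}$. It therefore suffices to prove the following claim: if $a_1,a_2,a_3\in[m]$ and $w(\cF)\geq\varphi(a_1)\varphi(a_2)\varphi(a_3)$, then for some $i$ there is an $\cF$-set of color $i$ and size $a_i$.

We use induction on $a_1+a_2+a_3$. If some $a_i=1$, take a single vertex. So let all $a_i\geq2$. Then $\cF$ has positive depth and Lemma~\ref{lem:join} applies. Suppose that $\cF$ has no set of the required kind. Then neither does any of its subframes.

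Consider one of the lists $\cC_1,\cC_2,\cC_3$ from Lemma~\ref{lem:join}. Call $i$ \emph{rich} for this list if $w(\cC_i)\geq w(\cF)/K$. By \eqref{eq:weights} some color is rich, and if $i$ is the only rich color, then $w(\cC_i)\geq(1-2/K)\,w(\cF)$. Apply the induction hypothesis to $\cC_i$, lowering only $a_i$. By \eqref{eq:phi} we get two facts.
\begin{enumerate}
\item[(1)] If $i$ is rich, there is a $\cC_i$-set of color $i$ and size $\lceil a_i/2\rceil$.
\item[(2)] If $i$ is the only rich color, there is a $\cC_i$-set of color $i$ and size $a_i-1$.
\end{enumerate}

Suppose first that $i$ is the only rich color for the list of $\cL$. Take the set from (2) as $A$ and add a vertex of $\cR_{A,i}$. By Lemma~\ref{lem:join}(b), this is an $\cF$-set of color $i$ and size $a_i$, a contradiction.

So the list of $\cL$ has two distinct rich colors $i$ and $i'$. Take sets $X_i$ and $X_{i'}$ from (1), and let $A=X_i\cup X_{i'}$, so that $|A|\leq s$. If the list of $\cR_A$ has only one rich color $j$, then the set from (2), together with one vertex of $X_i$, is an $\cF$-set of color $j$ and size $a_j$. Otherwise that list has at least two rich colors. Since there are only three colors, one of them is $i$ or $i'$, say $i$. The set from (1), together with $X_i$, is then an $\cF$-set of color $i$ and size at least $a_i$. In both cases we have a contradiction.
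\end{proof}

If the set may use two colors, we can double at every step.

\begin{proposition}\label{prop:many}
Let $s=\ell m$. Every frame $\cF$ with $w(\cF)\geq\ell^{\ell^2\lceil\log m\rceil}$ has an $\cF$-set of size $m$ whose triples use at most two colors.
\end{proposition}

\begin{proof}
Let $a_{ij}\in[m]$ for $(i,j)\in[\ell]^2$, and suppose that $w(\cF)\geq\prod_{i,j}\ell^{\lceil\log a_{ij}\rceil}$. We show by induction on $\sum a_{ij}$ that, for some $(i,j)$, there is an $\cF$-set of size $a_{ij}$ using only colors from $\{i,j\}$. This is clear if some $a_{ij}=1$. Otherwise $\cF$ has positive depth. Suppose that it has no such set.

By \eqref{eq:weights}, there is $i$ with $w(\cL_i)\geq w(\cF)/\ell$. For each $j$, apply the induction hypothesis to $\cL_i$ with $a_{ij}$ replaced by $\lceil a_{ij}/2\rceil$. This gives an $\cL_i$-set $X_j$ of size $\lceil a_{ij}/2\rceil$ using only colors from $\{i,j\}$. Put $A=\bigcup_jX_j$, so that $|A|\leq s$.

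Now choose $j$ with $w(\cR_{A,j})\geq w(\cF)/\ell$. In the same way we find an $\cR_{A,j}$-set $Y$ of size $\lceil a_{ij}/2\rceil$ using only colors from $\{i,j\}$. By Lemma~\ref{lem:join}(b), $X_j\cup Y$ is an $\cF$-set of size at least $a_{ij}$ using only these colors, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
By Lemma~\ref{lem:exist}, there is a frame of depth $d$ whenever
\begin{equation}\label{eq:cost}
\log n\geq4sd^2(\log p+2d\log\ell).
\end{equation}
If $\chi$ has width at most $p$, the term $2d\log\ell$ is not needed.

For (i), take $s=a+b$ and $d=ab$. If the conclusion failed, Proposition~\ref{prop:two} would give $(a-1)(b-1)\geq ab+1$.

For (ii), take $s=2m$ and $d=4(6m)^{3\lceil\log m\rceil}$, and apply Proposition~\ref{prop:three}. The right side of \eqref{eq:cost} is at most $m^{C\log m}\log p$ for a suitable absolute constant $C$.

For (iii), take $s=\ell m$ and $d=\ell^{\ell^2\lceil\log m\rceil}\leq m^{2\ell^2\log\ell}$, and apply Proposition~\ref{prop:many}. The right side of \eqref{eq:cost} is at most $m^{C_\ell}\log p$ for a suitable $C_\ell$.
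\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:upper}

We reduce to triples by applying the Erd\H{o}s--Rado argument~\cite{ER} to the labeling.

\begin{proposition}\label{prop:reduce}
If $m\geq r\geq3$, $p\geq2$, and $u$ is an integer with $u\geq\max\{p,\,r+2,\,R_3(m;\ell\mid p)\}$, then
\[
R_r(m;\ell\mid p)\leq t_{r-3}(u^{r+2}).
\]
\end{proposition}

\begin{proof}
We first recall the basic step. Let $3\leq j\leq r-1$ and $v\geq2$, and label the $j$-subsets of a set of size at least $p^{v^r}$ with $p$ labels. Then there is a $v$-subset in which the label of a $j$-set does not depend on its largest element. To find it, choose $y_1<\cdots<y_v$ in turn. Let $y_i$ be the least remaining element. Classify the other remaining elements $z$ by the labels of the sets $T\cup\{y_i,z\}$ with $T\in\{y_1,\ldots,y_{i-1}\}^{(j-2)}$, and keep a largest class. Each round divides the number of remaining elements by at most $2p^{v^{j-2}}$. Since $(2p^{v^{j-2}})^v\leq p^{v^r}$, all $v$ rounds can be carried out.

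Put $u_0=u$ and $u_{i+1}=p^{u_i^r}$. As $u_i\geq\max\{p,r+2\}$,
\[
u_{i+1}^{r+2}=2^{(r+2)u_i^r\log p}\leq2^{u_i^{r+2}}.
\]
Hence $u_{r-3}\leq t_{r-3}(u^{r+2})$.

Let $\chi$ be an $\ell$-coloring of $[u_{r-3}]^{(r)}$ given by maps $f$ and $g$ as in Definition~\ref{def:width}. Applying the basic step $r-3$ times, we find a set $W$ of size $u$ and a map $f_0:W^{(2)}\to[p]$ such that, for $Y\in W^{(r-1)}$, the label $f(Y)$ is the value of $f_0$ on the two smallest elements of $Y$. For $x_1<\cdots<x_r$ in $W$ we then have
\[
\chi(\{x_1,\ldots,x_r\})=g\bigl(f_0(x_2x_3),f_0(x_1x_3),f_0(x_1x_2),\ldots,f_0(x_1x_2)\bigr).
\]
The right side defines an $\ell$-coloring of $W^{(3)}$ of width at most $p$. It has a monochromatic $m$-set, and this set is also monochromatic for $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:tame}, Proposition~\ref{prop:reduce} applies with $u=p^{8m^5}$ when $\ell=2$. When $\ell=3$, it applies with $u=p^{\lceil m^{C_0\log m}\rceil}$ for a large absolute constant $C_0$. Both bounds follow from $t_{r-3}(u^{r+2})=t_{r-2}((r+2)\log u)$.
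\end{proof}

\section{Proof of Theorem~\ref{thm:trichotomy}}\label{sec:lower}

The upper bounds follow from Theorem~\ref{thm:main} and \eqref{eq:ER}. The constructions for the lower bounds are known, and we only have to check their width.

For distinct $x,y\in\{0,1\}^k$, let $\delta(x,y)$ be the largest coordinate in which they differ. Write $x<y$ if $x$ has a $0$ in that coordinate. If $x<y<z$, then
\begin{equation}\label{eq:delta}
\delta(x,y)\neq\delta(y,z)\qquad\text{and}\qquad\delta(x,z)=\max\{\delta(x,y),\delta(y,z)\}.
\end{equation}
For $X=\{x_1<\cdots<x_j\}$ put $\delta_i=\delta(x_i,x_{i+1})$. The \emph{pattern} of $X$ records which of the inequalities $\delta_i<\delta_{i+1}$ hold. We call $X$ \emph{monotone} if $\delta_1,\ldots,\delta_{j-1}$ is monotone.

\begin{proposition}\label{prop:base}
There is $c>0$ such that the following holds for all large $m$. Let $k_2=m-2$, $k_3=\lfloor m^{c\log m}\rfloor$ and $k_4=\lfloor2^{cm}\rfloor$. For $\ell\in\{2,3,4\}$ we have $k_\ell\leq2^m$ and $R_3(m;\ell\mid k_\ell)>2^{k_\ell}$.
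\end{proposition}

\begin{proof}
We color the triples of $\{0,1\}^{k_\ell}$ by a function of $(\delta_1,\delta_2)$, so the width is at most $k_\ell$. If all triples of an $m$-set have the same pattern, then the set is monotone. In that case it has $m-1$ distinct values $\delta_i$, and by \eqref{eq:delta} any two of them are the two values of one of its triples.

For $\ell=2$, color a triple by its pattern. A monochromatic $m$-set would need $m-1>k_2$ distinct coordinates.

For $\ell=4$ we use the coloring of Erd\H{o}s and Hajnal. By the probabilistic bound for graph Ramsey numbers, there is a graph $H$ on $[k_4]$ with no clique or independent set of size $m-1$. Color a triple by its pattern and by whether $\delta_1\delta_2\in H$. A monochromatic $m$-set would give such a clique or independent set.

For $\ell=3$ we use the coloring of Conlon, Fox and Sudakov~\cite{CFS10}. By the off-diagonal probabilistic bound used there, some graph $H$ on $[k_3]$ has no clique of size $\lceil\log m\rceil$ and no independent set of size $m-1$. Give a triple color $3$ if $\delta_1\delta_2\in H$, and otherwise color $1$ or $2$ according to its pattern. An $m$-set of color $1$ or $2$ would give an independent set of size $m-1$. The binary tree spanned by any $m$-set has a path from the root with at least $\lceil\log m\rceil$ branching points, and any two of their levels are the two values of one of its triples. So an $m$-set of color $3$ would give a clique of size $\lceil\log m\rceil$.
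\end{proof}

\begin{proposition}\label{prop:step}
Let $m>r\geq3$ and $\ell\geq2$. If $R_r(m;\ell\mid p)>n$, then
\[
R_{r+1}(2m+r-4;\ell\mid2^{r-2}p)>2^n.
\]
\end{proposition}

\begin{proof}
Let $\chi$ be an $\ell$-coloring of $[n]^{(r)}$ with no monochromatic $m$-set, given by a labeling $f$ with $p$ labels. The Stepping-up Lemma~\cite[Section~4.7]{GRS} provides an $\ell$-coloring $\chi'$ of the $(r+1)$-subsets of $\{0,1\}^n$ with no monochromatic set of size $2m+r-4$. It has the following form. If $X$ is monotone, then $\chi'(X)=\chi(\{\delta_1,\ldots,\delta_r\})$. Otherwise $\chi'(X)$ depends only on the pattern of $X$.

Label each $r$-subset by its pattern and, if it is monotone, also by the value of $f$ on its set of $r-1$ values $\delta_i$. This uses at most $2^{r-2}p$ labels. We check that $\chi'(X)$ is determined by the labels of the $r$-subsets of $X=\{x_1<\cdots<x_{r+1}\}$.

Since $r\geq3$, the patterns of $X\setminus\{x_1\}$ and $X\setminus\{x_{r+1}\}$ determine the pattern of $X$. This settles the case where $X$ is not monotone. If $\delta_1<\cdots<\delta_r$, then by \eqref{eq:delta} deleting $x_{i+1}$ deletes exactly $\delta_i$ from this sequence. If $\delta_1>\cdots>\delta_r$, deleting $x_i$ does the same. In both cases the labels give, in a known order, the values of $f$ on all $(r-1)$-subsets of $\{\delta_1,\ldots,\delta_r\}$. These values determine $\chi'(X)$.
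\end{proof}

To finish the proof of Theorem~\ref{thm:trichotomy}, we may assume $\ell\leq4$, since colors can be left unused. Let $m_0=\lfloor\varepsilon m\rfloor$, where $\varepsilon=\varepsilon(r)>0$ is small. Apply Proposition~\ref{prop:base} with $m_0$ in place of $m$, and then apply Proposition~\ref{prop:step} a total of $r-3$ times. For large $m$, the resulting coloring has no monochromatic $m$-set and has width at most $2^{r^2}2^{m_0}\leq2^m$. It has $t_{r-2}(k_\ell)$ vertices, where $k_2=\Omega(m)$, $k_3=m^{\Omega(\log m)}$ and $k_4=2^{\Omega(m)}$. \qed

\section{Concluding remarks}\label{sec:remarks}

\subsection{Arbitrary colorings}

Bounded width is a real restriction. At most $p^{n^2}2^{p^3}$ two-colorings of $[n]^{(3)}$ have width at most $p$, so almost all colorings have width $\Omega(n)$. Our results therefore do not disprove \eqref{eq:EHR}, although we regard them as evidence against it.

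For arbitrary colorings, one exponential is known to suffice for an almost monochromatic set, with any fixed number of colors. The sharp order was found by Conlon, Fox and Sudakov~\cite{CFS11} for triples and by Mubayi~\cite{M} in all uniformities. These results give no control over triples with two vertices in the same class of a blow-up. Such triples are the ones that tameness controls in Lemma~\ref{lem:join}.

\begin{problem}
Is $\log\log R_3(m;2)=o(m)$? Is it even true that $R_3(m;2)\leq2^{m^{O(1)}}$ and $R_3(m;3)\leq2^{m^{O(\log m)}}$?
\end{problem}

\subsection{The exponent for two colors}

Proposition~\ref{prop:two} needs only a frame of depth $m^2$. The exponent $5$ in Corollary~\ref{cor:triples} comes from the cost of finding this frame in Lemma~\ref{lem:exist}. A positive answer to the next problem would show that colorings of width $2^{m^{o(1)}}$ cannot improve the exponent $2$ in the first bound of \eqref{eq:known}.

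\begin{problem}
Is $R_3(m;2\mid p)\leq p^{m^{2+o(1)}}$?
\end{problem}

\subsection{Daisies}

An $(r,m)$-daisy is a family $\{K\cup P:P\in M^{(r)}\}$, where $K$ and $M$ are disjoint and $|M|=m$. Let $\phi$ be a coloring of the subsets of $[n]$ with two or three colors and no monochromatic $(r,m)$-daisy. Theorem~\ref{thm:main} applies to the coloring $P\mapsto\phi(K\cup P)$ of the $r$-subsets of $[n]\setminus K$. If $n\geq t_{r-1}(cm)$, it shows that this coloring has width at least $2^{2^{\Omega(m)}}$ for every $K$ with $|K|\leq n/2$. So the height $r-1$ cannot be reached for daisies by colorings of small width either. The freedom to choose $K$ may make the following problem easier than its analogue for cliques.

\begin{problem}
Is the two-color Ramsey number of $(3,m)$-daisies at most $2^{2^{o(m)}}$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{CFGHMSV} D. Conlon, J. Fox, B. Gunby, X. He, D. Mubayi, A. Suk and J. Verstra\"ete, \emph{On off-diagonal hypergraph Ramsey numbers}, Int. Math. Res. Not. IMRN (2025).

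\bibitem{CFPSS} D. Conlon, J. Fox, J. Pach, B. Sudakov and A. Suk, \emph{Ramsey-type results for semi-algebraic relations}, Trans. Amer. Math. Soc. \textbf{366} (2014), 5043--5065.

\bibitem{CFR} D. Conlon, J. Fox and V. R\"odl, \emph{Hedgehogs are not colour blind}, J. Comb. \textbf{8} (2017), 475--485.

\bibitem{CFS10} D. Conlon, J. Fox and B. Sudakov, \emph{Hypergraph Ramsey numbers}, J. Amer. Math. Soc. \textbf{23} (2010), 247--266.

\bibitem{CFS11} D. Conlon, J. Fox and B. Sudakov, \emph{Large almost monochromatic subsets in hypergraphs}, Israel J. Math. \textbf{181} (2011), 423--432.

\bibitem{DGHY} Q. Dubroff, A. Gir\~ao, E. Hurley and C. Yap, \emph{Tower gaps in multicolour Ramsey numbers}, Forum Math. Sigma \textbf{11} (2023), e84.

\bibitem{EHR} P. Erd\H{o}s, A. Hajnal and R. Rado, \emph{Partition relations for cardinal numbers}, Acta Math. Acad. Sci. Hungar. \textbf{16} (1965), 93--196.

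\bibitem{ER} P. Erd\H{o}s and R. Rado, \emph{Combinatorial theorems on classifications of subsets of a given set}, Proc. London Math. Soc. (3) \textbf{2} (1952), 417--439.

\bibitem{FPS} J. Fox, J. Pach and A. Suk, \emph{Erd\H{o}s--Hajnal conjecture for graphs with bounded VC-dimension}, Discrete Comput. Geom. \textbf{61} (2019), 809--829.

\bibitem{FS} J. Fox and B. Sudakov, \emph{Dependent random choice}, Random Structures Algorithms \textbf{38} (2011), 68--99.

\bibitem{GRS} R. L. Graham, B. L. Rothschild and J. H. Spencer, \emph{Ramsey theory}, 2nd ed., Wiley, New York, 1990.

\bibitem{H} W. Hodges, \emph{Encoding orders and trees in binary relations}, Mathematika \textbf{28} (1981), 67--71.

\bibitem{M} D. Mubayi, \emph{Large blow-ups of uniform hypergraphs}, arXiv:2611.33108.

\bibitem{PRS} P. Pudl\'ak, V. R\"odl and M. Sales, \emph{On the Ramsey numbers of daisies I}, arXiv:2211.10377.

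\bibitem{S} M. Sales, \emph{On the Ramsey numbers of daisies II}, arXiv:2211.10385.

\end{thebibliography}

\end{document}
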